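# Degree of the Orbit Closure of the 3×3 Determinant and of the Varieties of Determinantal Cubics

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $X_m$ be the closure of the set of cubics in $m$ variables that are determinants of $3\times3$ matrices of linear forms. We compute the degree of $X_m$ for every $m\ge5$. For $m=9$ this variety is the orbit closure of the generic $3\times 3$ determinant, and its degree is
$$13\,017\,710\,821\,153\,527\,540 .$$
We also find the degrees of the two components of the boundary of that orbit. The degree is written as an integral over a blowup of a moduli space of matrices. One part of the integral is localized on a Grassmannian. The other is reduced to integrals over the Birkhoff polytope, which we evaluate in closed form.

**Keywords:** Determinantal Hypersurfaces. Orbit Closure. Degree.

# 1 Introduction

A form $f$ of degree $n$ in $m$ variables is *determinantal* if
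$$f=\det(x_1A_1+\cdots+x_mA_m)$$
for some complex $n\times n$ matrices $A_1,\dots,A_m$. The closure of the set of such forms is an irreducible subvariety $X_{n,m}$ of the projective space of forms of degree $n$. For $m=n^2$ it is the closure of the $GL_{n^2}$-orbit of the generic determinant $\det_n$. This orbit closure is the central object in the approach of Mulmuley and Sohoni [16] to the permanent versus determinant problem.

Reichstein and Vistoli [17] proved that $\dim X_{n,m}=(m-2)n^2+1$ for $m\ge4$. The degree is known in the following cases.

1. For $m\le3$, and for $m=4$ with $n\le3$, the variety $X_{n,m}$ is the whole space (Dickson [6]). A smooth cubic surface has exactly $72$ inequivalent determinantal representations, see [4, §6].
2. For $n=2$ we have the quadrics of rank at most four. Their degree is classical, see [10].
3. For $n=m=4$ we have a hypersurface in the space of quartic surfaces. Leal, Lozano Huerta and Vite [14] found its degree, $320112$, using the Noether–Lefschetz theory of K3 surfaces.

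Degrees of orbit closures are also known for smooth plane curves (Aluffi and Faber [1]) and for general cubic surfaces (Deopurkar, Patel and Tseng [5]). We know of no case with $n\ge3$ and $m\ge5$ in which $\deg X_{n,m}$ has been found. This includes the orbit closure of $\det_3$.

Here we settle the case $n=3$ for all $m$. The cases $n\ge4$ are not treated. We write $X_m=X_{3,m}$.

We start from the moduli space $\mathbb Y$ of $3\times3$ matrices of linear forms. The determinant gives a rational map from $\mathbb Y$ to $X_m$, which is undefined at the skew-symmetric matrices. These form a Grassmannian $\mathbb G$, and blowing it up resolves the map:
$$\mathbb Y_1\longrightarrow\mathbb Y\dashrightarrow X_m .$$
This blowup is due to Lehn, Lehn, Sorger and van Straten [15] for $m=4$. Hüttenhain and Lairez [12] used it for $m=9$, before passing to the quotient, to prove that the boundary of the orbit of $\det_3$ has two components. In Chapter 2 we carry it out for all $m$, identify the normal bundle of $\mathbb G$, and show that the map has degree two when $m\ge5$. This gives
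$$2\deg X_m=V_m-C_m,$$
where $V_m$ is the degree of $\mathbb Y$ in its natural polarization and $C_m$ is an integral over $\mathbb G$.

Both numbers are computed in Chapter 3. The harder one is $V_m$, since $\mathbb Y$ is singular and has no universal family. We obtain it from a product formula for an integral over the polytope of doubly stochastic $3\times3$ matrices (Proposition 4). The result is Theorem 3. It gives the degree $\mathbf{52900}$ for determinantal cubic threefolds and the degree $\mathbf{13017710821153527540}$ for the orbit closure of $\det_3$.

Appendix A proves the product formula. Appendix B explains how the values of $C_m$ are obtained.

## 1.1 Notation and conventions

We work over $\mathbb C$. Let $W$ be the space of linear forms on $\mathbb P^{m-1}$, with $m\ge3$, and let $S_3=\operatorname{Sym}^3W$. Throughout,
$$k=m-2,\qquad D=9m-17=9k+1 .$$

Projective bundles parametrize lines. The Segre classes of a bundle $\mathcal E$ are defined by $\sum_j s_j(\mathcal E)=c(\mathcal E)^{-1}$. For three variables we put $\Delta(y)=\prod_{i<j}(y_i-y_j)$.

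We write $U$ for the $3\times3$ matrix with all entries $1$, $\mathbf 1_{ij}$ for the matrix units, and $P_\tau$ for the matrix of a permutation $\tau$.

# 2 Description of the Variety of Determinantal Cubics

## 2.1 A parameter space

Let $\mathbb M$ be the vector space of $3\times3$ matrices with entries in $W$. The group $G=(GL_3\times GL_3)/\mathbb C^*$ acts by $A\mapsto gAh^{-1}$. Matrices in the same orbit are called *equivalent*.

Let $R_j$ be the space of polynomials on $\mathbb M$ that transform by the $j$-th power of the character $\det g/\det h$. These are the $SL_3\times SL_3$-invariants of degree $3j$. Put
$$\mathbb Y=\operatorname{Proj}\bigoplus_{j\ge0}R_j .$$

We use the following standard facts on moduli of quiver representations [13].

* A matrix is semistable if and only if no equivalent matrix has a $p\times q$ block of zeros with $p+q\ge4$. It is stable if and only if the same holds for $p+q\ge3$. Here $p,q\ge1$.
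* The projective variety $\mathbb Y$ is the good quotient of the semistable locus $\mathbb M^{ss}$.
* On the stable locus the quotient map is a principal $G$-bundle. Its image is smooth of dimension $D$.

The stabilizer of a semistable matrix is connected, and a power of $\det g/\det h$ is trivial on it. Hence the character itself is trivial on it. By Kempf's descent lemma [7, Théorème 2.3], the character defines a line bundle $\mathcal L$ on $\mathbb Y$, and $\mathcal L$ is ample. The complement of $\mathbb M^{ss}$ has codimension at least two, so
$$H^0(\mathbb Y,\mathcal L^j)=R_j .$$

The coefficients of the cubic $\det A$ belong to $R_1$. Thus $\det$ is a section of $S_3\otimes\mathcal L$, and it defines a dominant rational map $\mathbb Y\dashrightarrow X_m$.

## 2.2 Indeterminacies of the determinant

Let $B\subset\mathbb Y$ be the zero scheme of the section $\det$. For a column $u=(u_1,u_2,u_3)^t$ of independent linear forms, put
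$$A_u=\begin{pmatrix}0&-u_3&u_2\\u_3&0&-u_1\\-u_2&u_1&0\end{pmatrix}.$$
Then $A_uu=0$ and $\operatorname{adj}A_u=uu^t$.

The next lemma follows from the classification of spaces of singular $3\times3$ matrices [3, 8]; see also [12]. We include a direct proof.

**Lemma 1.** *The matrices $A_u$ are stable. Every semistable matrix with determinant zero is equivalent to some $A_u$.*

*Proof.* The entries of any nonzero combination of rows, or of columns, of $A_u$ span a space of dimension two. So no equivalent matrix has a zero block of size $1\times2$ or $2\times1$, and $A_u$ is stable.

Let $A$ be semistable with $\det A=0$. No nonzero constant vector is killed by $A$ or by $A^t$. If $A$ had rank at most one, unique factorization would make it a column times a row, one of them constant. This would give such a vector. Hence $A$ has rank two.

It follows that $\operatorname{adj}A=uv^t$, where $u,v$ are columns of forms with $Au=0$ and $v^tA=0$. Their degrees add up to two and neither is constant, so both are linear.

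The entries of $u$ are not all proportional, since that would again give a constant vector in the kernel. Suppose they span a plane. After column operations, $u=(u_1,u_2,0)^t$. Every row of $A$ then has the form $(cu_2,-cu_1,*)$ with $c\in\mathbb C$. Row operations produce a $2\times2$ zero block, contradicting semistability.

So the entries of $u$ are independent. Their linear relations are spanned by the rows of $A_u$, whence $A=gA_u$ for a constant matrix $g$. Semistability forces $g$ to be invertible. $\square$

Let $\mathbb G$ be the Grassmannian of three-dimensional subspaces $S\subset W$, with tautological subbundle $\mathcal S$. Let $\mathcal K$ be the image of the multiplication map $\operatorname{Sym}^2\mathcal S\otimes W\to S_3$. Its fiber at $S$ consists of the cubics singular along the linear space defined by $S$. Splitting $W=S\oplus S'$ shows that $\mathcal K$ has rank $10+6(m-3)=6m-8$ and fits in an exact sequence
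$$0\longrightarrow \mathbb S_{21}\mathcal S\longrightarrow\operatorname{Sym}^2\mathcal S\otimes W\longrightarrow\mathcal K\longrightarrow0. \tag{1}$$
Here $\mathbb S_{21}\mathcal S$ is the kernel of $\operatorname{Sym}^2\mathcal S\otimes\mathcal S\to\operatorname{Sym}^3\mathcal S$.

**Proposition 1.** *The scheme $B$ lies in the smooth locus of $\mathbb Y$ and is isomorphic to $\mathbb G$. Moreover,*
$$\mathcal L|_B=\det\mathcal S^\vee,\qquad \mathcal N_{B|\mathbb Y}=\mathcal K\otimes\det\mathcal S^\vee .$$

*Proof.* The Koszul map $\Lambda^2\mathcal S\to\mathcal S\otimes W$ is a family of matrices equivalent to the $A_u$. It defines a morphism $\mathbb G\to\mathbb Y$, and the pullback of $\mathcal L$ is
$$\det(\Lambda^2\mathcal S)^\vee\otimes\det\mathcal S=\det\mathcal S^\vee .$$
By Lemma 1, the image is the support of $B$ and consists of stable points. The morphism is injective, because $S$ is the span of the entries of the matrix.

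The differential of $\det$ at $A_u$ is
$$A'\longmapsto\operatorname{tr}(\operatorname{adj}A_u\cdot A')=u^tA'u .$$
Its image is the fiber of $\mathcal K$ at $S=\langle u_1,u_2,u_3\rangle$. The Zariski tangent space of $B$ therefore has dimension
$$D-(6m-8)=3(m-3)=\dim\mathbb G .$$
So $B$ is smooth, and the bijective morphism $\mathbb G\to B$ is an isomorphism. Finally, the differential of the section $\det$ maps $T\mathbb Y|_B$ onto $\mathcal K\otimes\mathcal L$ with kernel $TB$. $\square$

## 2.3 Summary

Let $\mathbb Y_1$ be the blowup of $\mathbb Y$ along $B$, with exceptional divisor $E$. Write $L$ for the pullback of $c_1(\mathcal L)$. Since we have blown up the full base scheme, Proposition 1 gives the following.

**Theorem 1.** *The determinant extends to a surjective morphism $\Phi:\mathbb Y_1\to X_m$. The hyperplane class pulls back to $H=L-E$. The restriction of $\Phi$ to $E=\mathbb P(\mathcal K)$ is induced by the inclusion $\mathcal K\subset S_3$.* $\square$

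**Proposition 2.** *For $m\ge5$, the morphism $\Phi$ is generically finite of degree two.*

*Proof.* For a matrix $A$ put $f=\det A$ and $F=\{f=0\}\subset\mathbb P^{m-1}$. Let $\Sigma\subset F$ be the locus where $A$ has rank at most one. A general $A$ has the following properties.

1. For every nonzero $v\in\mathbb C^3$, the three entries of $Av$ are independent.
2. The locus $\Sigma$ has codimension four in $\mathbb P^{m-1}$, and $F^\circ=F\setminus\Sigma$ is smooth.

The first holds because $3\times m$ matrices of rank at most two have codimension $m-2>2$. For $m\le9$ the second is Bertini's theorem applied to the generic determinant. For $m>9$ the hypersurface is a cone over the generic determinant.

We show that under these two conditions $f$ has exactly two determinantal representations up to equivalence, namely $A$ and $A^t$.

By (1), the variety $\{(x,v):A(x)v=0\}$ is a projective bundle over $\mathbb P^2$. It contains $F^\circ$ as an open subset. Hence $\operatorname{Pic}F^\circ$ is generated by the hyperplane class $\eta$ and the class $\xi$ of $(\ker A)^\vee$.

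Suppose $\det A'=f$. The partial derivatives of $f$ are combinations of the $2\times2$ minors of $A'$, so $A'$ has rank two on $F^\circ$. Let $\xi'=a\eta+b\xi$ be the class of $(\ker A')^\vee$.

Restrict to a general $\mathbb P^3$, which cuts a smooth cubic surface in $F^\circ$. This surface is isomorphic to the zero scheme of $A'(x)v$ in $\mathbb P^3\times\mathbb P^2$, a complete intersection of three divisors of type $(1,1)$. On it, therefore,
$$\eta^2=3,\qquad\eta\xi'=3,\qquad\xi'^2=1 .$$
The same equalities hold for $\xi$. They give $a+b=1$ and $3-2b^2=1$. Thus
$$\xi'=\xi\quad\text{or}\quad\xi'=2\eta-\xi .$$

The class $\xi'$ determines $A'$. Indeed, the cokernel of $A'^t:\mathcal O(-1)^3\to\mathcal O^3$ is a Cohen–Macaulay sheaf on $F$ that restricts to $\mathcal O(\xi')$ on $F^\circ$. As $\Sigma$ has codimension three in $F$, this sheaf is the direct image of $\mathcal O(\xi')$. Its minimal free resolution recovers $A'$ up to equivalence.

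The adjugate of $A$ is a nowhere vanishing section of $\ker A\otimes\ker A^t\otimes\mathcal O(2)$ on $F^\circ$. So $A^t$ has class $2\eta-\xi$. This differs from $\xi$, because $(\eta-\xi)^2=-2$ on the cubic surface.

Both $A$ and $A^t$ are stable, since $f$ is irreducible. They give the two points of $\mathbb Y\setminus B$ over $f$. $\square$

Put $\sigma=c_1(\mathcal S^\vee)$ and define
$$V_m=\int_{\mathbb Y}c_1(\mathcal L)^D,\qquad C_m=\int_{\mathbb G}\frac{1}{(1-\sigma)\,c(\mathcal K)} .$$

**Theorem 2.** *For $m\ge3$ we have $\int_{\mathbb Y_1}H^D=V_m-C_m$. For $m\ge5$ this number equals $2\deg X_m$.*

*Proof.* By the formula for the degree of a linear system with base scheme $B$ [9, Proposition 4.4],
$$\int_{\mathbb Y_1}H^D=V_m-\int_{\mathbb G}\frac{(1+\sigma)^D}{c(\mathcal N_{B|\mathbb Y})}.$$
Let $g=\dim\mathbb G$, so that $\mathcal K$ has rank $D-g$. By Proposition 1 the integrand is $\sum_j s_j(\mathcal K)(1+\sigma)^{g-j}$. Its part of degree $g$ is $\sum_j s_j(\mathcal K)\sigma^{g-j}$, whose integral is $C_m$. The second assertion follows from Proposition 2. $\square$

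# 3 Calculation of the Degree

## 3.1 Reduction to a torus

Let $\mathcal B$ be the Birkhoff polytope of nonnegative $3\times3$ matrices $(t_{ij})$ whose rows and columns sum to $1$. For a $3\times3$ matrix $a$ of positive integers with sum $|a|$, define
$$N(a)=(|a|-5)!\int_{\mathcal B}\prod_{i,j}\frac{t_{ij}^{a_{ij}-1}}{(a_{ij}-1)!}\;dt_{11}\,dt_{12}\,dt_{21}\,dt_{22}.$$
This number is unchanged by permuting rows, permuting columns, or transposing.

**Proposition 3.** *We have*
$$6V_m=N(kU+2I)-3N(kU+I+P_{(12)})+2N(kU+I+P_{(123)}). \tag{2}$$

*Proof.* By Weyl's integration formula, $36\dim R_n$ is the coefficient of $(y_1y_2y_3z_1z_2z_3)^{n+2}$ in
$$\frac{\Delta(y)^2\Delta(z)^2}{\prod_{i,j}(1-y_iz_j)^m}
=\frac{1}{\prod_{i,j}(1-y_iz_j)^k}\,\det\left(\frac1{1-y_iz_j}\right)^2 .$$
The equality is Cauchy's determinant identity. Expanding the square gives
$$\sum_{\rho,\tau}\operatorname{sgn}(\rho\tau)\prod_{i,j}(1-y_iz_j)^{-a_{ij}},\qquad a=kU+P_\rho+P_\tau .$$

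The required coefficient in one summand is
$$\sum_{\nu\in(n+2)\mathcal B\cap\mathbb Z^9}\ \prod_{i,j}\binom{\nu_{ij}+a_{ij}-1}{a_{ij}-1}.$$
Here $|a|-5=D$. Viewed as a Riemann sum, this equals $N(a)\,n^D/D!+o(n^D)$.

On the other hand, $\dim R_n=V_m\,n^D/D!+o(n^D)$. Finally, $N(a)$ depends only on the conjugacy class of $\rho^{-1}\tau$. Collecting terms gives (2). $\square$

## 3.2 Degree of the parameter space

We evaluate (2) by relating integrals with neighboring exponents, in the manner of Aomoto's proof of Selberg's formula [2].

**Lemma 2.** *For each row or column $\Lambda$,*
$$\sum_{(i,j)\in\Lambda}a_{ij}\,N(a+\mathbf 1_{ij})=(|a|-4)\,N(a). \tag{L}$$
*For each permutation $\tau$ such that $a_{i\tau(i)}\ge2$ for all $i$,*
$$N(a)=\sum_{i=1}^3N(a-\mathbf 1_{i\tau(i)}). \tag{P}$$

*Proof.* Rule (L) says that the $t_{ij}$ in $\Lambda$ add up to $1$.

Let $\widehat{\mathcal B}$ be the cone over $\mathcal B$, and let $\ell$ be the common row and column sum. By homogeneity,
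$$N(a)=\int_{\widehat{\mathcal B}}e^{-\ell}\prod_{i,j}\frac{t_{ij}^{a_{ij}-1}}{(a_{ij}-1)!}\;d\ell\,dt_{11}\,dt_{12}\,dt_{21}\,dt_{22}. \tag{3}$$

Differentiate the integrand in the direction $P_\tau$. This direction is tangent to six of the nine facets of the cone, and the integrand vanishes on the other three. So the derivative has integral zero. That is rule (P). $\square$

Put $J_k=N(kU)$.

**Proposition 4.** *For every integer $k\ge1$,*
$$J_k=\frac{16^{\,k-1}\;\Gamma\!\left(\frac{9k}2-2\right)\Gamma\!\left(\frac k2\right)\Gamma\!\left(\frac{3k-1}2\right)^2}{\Gamma(k)^4\;\Gamma\!\left(\frac{k+1}2\right)^2\Gamma\!\left(\frac{3k}2\right)^2}. \tag{4}$$
*With $p(k)=81k^3-54k^2+13k+8$ and $m=k+2$,*
$$V_m=\frac{3(3k-1)(9k-2)(9k-4)\,p(k)\,J_k-k^5(3k+1)\,J_{k+1}}{72\,k^4(k+1)^2(16k^2-1)}. \tag{5}$$

*Proof.* In Appendix A we derive from Lemma 2 both (5) and the recurrence
$$\frac{J_{k+2}}{J_k}=\frac{81\,(9k^2-1)^2(81k^2-4)(81k^2-16)(9k+8)(9k+10)}{k^4(k+1)^4(3k+2)(3k+4)}. \tag{6}$$
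The right side of (4) also satisfies (6). Its values at $k=1,2$ are $3$ and $6480$. It remains to check these two values.

Every point of $\widehat{\mathcal B}$ is a nonnegative combination of permutation matrices. Call the coefficients of the even ones $p_1,p_2,p_3$ and those of the odd ones $q_1,q_2,q_3$. The expression is unique if we require $\min q_b=0$. This divides the cone into three unimodular simplicial cones, and the nine entries of the matrix are the sums $p_a+q_b$. Hence (3) gives
$$J_k=3\int_0^\infty\!\!\int_0^\infty\varphi_k^3\,e^{-q_1-q_2}\,dq_1\,dq_2,\qquad
\varphi_k=\int_0^\infty\frac{\big(p(p+q_1)(p+q_2)\big)^{k-1}}{(k-1)!^3}\,e^{-p}\,dp .$$

We have $\varphi_1=1$ and $\varphi_2=(q_1+2)(q_2+2)+2$. The first three moments of $q+2$ for the measure $e^{-q}dq$ are $3,10,38$. Therefore
$$J_1=3,\qquad J_2=3\,(38^2+6\cdot10^2+12\cdot3^2+8)=6480. \qquad\square$$

## 3.3 Contribution of the blowup center

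**Proposition 5.** *The number $C_m$ is the coefficient of $y_1^{m-1}y_2^{m-2}y_3^{m-3}$ in the power series*
$$\Delta(y)\;\frac{(1-y_1-y_2-y_3)\prod_{i\ne j}(1-2y_i-y_j)}{\prod_{i\le j}(1-y_i-y_j)^m}. \tag{7}$$

*Proof.* Let $y_1,y_2,y_3$ be the Chern roots of $\mathcal S^\vee$, so that $\sigma=y_1+y_2+y_3$. The roots of $\mathbb S_{21}\mathcal S^\vee$ are the six forms $2y_i+y_j$ with $i\ne j$, together with $\sigma$ taken twice. By (1), the fraction in (7) equals $1/\big((1-\sigma)c(\mathcal K)\big)$.

Let $\psi$ be its part of degree $\dim\mathbb G$. Let $\mathbb C^*$ act on $W^\vee$ with distinct weights $w_1,\dots,w_m$. Bott's formula gives
$$C_m=\sum_{|I|=3}\frac{\psi(w_I)}{\prod_{i\in I,\ j\notin I}(w_i-w_j)} .$$

This is the sum of the residues of $-\frac16\,\psi\,\Delta^2\big/\prod_{i,j}(y_i-w_j)$. Letting $w\to0$, we obtain the coefficient of $(y_1y_2y_3)^{m-1}$ in $-\frac16\psi\Delta^2$. Now expand one factor $\Delta$. Its six terms contribute equally, because $\psi\Delta$ is alternating. $\square$

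**Example 1.** For $m=3$, formula (5) gives $V_3=1$. Also $C_3=1$, since $\mathbb G$ is a point. The difference is zero, as it must be, since $\dim\mathbb Y=10$ and $\dim X_3=9$. $\square$

**Example 2.** For $m=4$ we have $J_3=44895708$, and (5) gives $V_4=137$.

Here $\mathbb G=\mathbb P^3$, and $\mathcal K$ is the bundle of cubics singular at a point. Evaluating the four partial derivatives gives $S_3/\mathcal K=\mathcal O(2)^4$. Hence
$$C_4=\int_{\mathbb P^3}\frac{(1+2\sigma)^4}{1-\sigma}=1+8+24+32=65 .$$
Theorem 2 gives $\deg\Phi=137-65=72$, the classical number of determinantal representations of a cubic surface. $\square$

## 3.4 The degree

Combining Theorem 2 with Propositions 4 and 5, we obtain the main result.

**Theorem 3.** *For $m\ge5$, the variety $X_m$ of determinantal cubics in $m$ variables has degree*
$$\deg X_m=\tfrac12\,(V_m-C_m),$$
*where $V_m$ is given by (4) and (5), and $C_m$ is the coefficient in Proposition 5. In particular, the orbit closure of the $3\times3$ determinant, a subvariety of dimension $64$ in $\mathbb P^{164}$, has degree*
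$$\mathbf{13\,017\,710\,821\,153\,527\,540}.$$

Table 1 lists the values up to $m=9$. The column $C_m$ is computed as described in Appendix B.

**Table 1.** Degrees of the varieties of determinantal cubics.

| $m$ | $\dim X_m$ | $V_m$ | $C_m$ | $\deg X_m$ |
|---|---|---|---|---|
| 5 | 28 | 128075 | 22275 | 52900 |
| 6 | 37 | 275192190 | 14016170 | 130588010 |
| 7 | 46 | 950627047020 | 12143095454 | 469241975783 |
| 8 | 55 | 4467528231045264 | 12821378201970 | 2227353426421647 |
| 9 | 64 | 26050909083641746920 | 15487441334691840 | 13017710821153527540 |

**Remark.** There is an independent check when $m$ is prime. Let $r$ be the codimension of $X_m$. The $GL(W)$-equivariant class of the cone over $X_m$ is an integral polynomial of weight $r$ in the Chern classes $c_1,\dots,c_m$. Substituting $c_i=\binom mi$ gives $3^r\deg X_m$. Modulo $m$ only the powers of $c_m$ survive.

So for a prime $m\ge5$ that does not divide $r$, the degree is divisible by $m$. For $m=5,7$ we have $r=6,37$, and indeed
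$$52900=5\cdot10580,\qquad 469241975783=7\cdot67034567969 .$$

## 3.5 Degrees of the boundary components

Take $m=9$. Hüttenhain and Lairez [12, Theorem 1] proved that the complement of the orbit of $\det_3$ in $X_9$ has exactly two irreducible components:

* the orbit closure $\partial_1$ of the determinant of the generic traceless matrix;
* the orbit closure $\partial_2$ of $\sum_{1\le i\le j\le3}z_{ij}u_iu_j$, where the $u_i$ and $z_{ij}$ form a basis of $W$.

**Theorem 4.** *We have*
$$\deg\partial_1=39\,007\,025\,009\,004\,576\,744,\qquad\deg\partial_2=30\,738\,302\,970\,670\,584 .$$

*Proof.* A general cubic in a fiber of $\mathcal K$ has the form $\sum z_{ij}u_iu_j$. Its singular locus is $\{u_1=u_2=u_3=0\}$, so it determines $S$. Thus $\Phi$ maps $E$ birationally onto $\partial_2$, and
$$\deg\partial_2=H^{63}E=\int_{\mathbb G}s_{18}(\mathcal K).$$
This is the coefficient in Proposition 5 with the factor $1-y_1-y_2-y_3$ omitted. It is evaluated as in Appendix B.

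Now regard $A\in\mathbb M$ as a $9\times9$ matrix of coefficients. Its determinant is an irreducible element of $R_3$. It defines a prime divisor $Z\subset\mathbb Y$ of class $3c_1(\mathcal L)$. Along $B$ the $9\times9$ matrix has rank three, so $Z$ has multiplicity six there. The strict transform of $Z$ therefore has class
$$3L-6E=3H-3E .$$

A general point of $Z$ is a general matrix in eight variables, which is equivalent to a generic traceless matrix. It satisfies conditions (1) and (2) in the proof of Proposition 2, and its transpose also lies in $Z$. So the strict transform of $Z$ maps onto $\partial_1$ with degree two. We conclude that
$$2\deg\partial_1=6\deg X_9-3\deg\partial_2 . \qquad\square$$

## 3.6 An enumerative interpretation

Containing a given point is a linear condition on a cubic. Consider the variety of tuples $(f,p_1,\dots,p_D)$ with $f\in X_m$ and $f(p_i)=0$ for all $i$. It has the same dimension as $(\mathbb P^{m-1})^D$, and it is generically reduced because the general $f$ is reduced. So its general fiber over $(\mathbb P^{m-1})^D$ is finite and reduced, and lies over any prescribed dense open subset of $X_m$.

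Hence $\deg X_m$ is the number of determinantal cubic hypersurfaces through $9m-17$ general points of $\mathbb P^{m-1}$.

For $m=5$, a general determinantal cubic has six nodes in linearly general position. Conversely, every cubic threefold with six such nodes is determinantal [11, Proposition 19]. Thus exactly $52900$ cubic threefolds with six nodes in linearly general position pass through $28$ general points of $\mathbb P^4$.

# Appendix A. Relations among the Integrals

We prove (5) and (6). Fix $k\ge1$ and put $\kappa=k+1$.

For a matrix $\gamma$ of nonnegative integers, write $[\gamma]=N(kU+\gamma)$. We list $\gamma$ by rows and omit final rows of zeros. For example, $[110|001]=N(kU+\mathbf 1_{11}+\mathbf 1_{12}+\mathbf 1_{23})$. In this notation rule (L) reads
$$\sum_{(i,j)\in\Lambda}(k+\gamma_{ij})\,[\gamma+\mathbf 1_{ij}]=(9k+|\gamma|-4)\,[\gamma].$$
The symmetries of $N$ are used without mention. The letters introduced below are local to this appendix.

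## A.1 Matrices of zeros and ones

Put
$$\begin{aligned}
&a=[100],\quad b_1=[110],\quad b_2=[100|010],\\
&c_1=[111],\quad c_2=[110|100],\quad c_3=[110|001],\quad c_4=[100|010|001],\\
&d_1=[111|100],\quad d_2=[110|011],\quad d_3=[110|100|001],\quad d_4=[110|001|001],\quad d_5=[110|110],\\
&e_1=[111|110],\quad e_2=[111|100|100],\quad e_3=[111|100|010],\quad e_4=[110|011|100],\quad e_5=[110|110|001],\\
&f_1=[111|111],\quad f_2=[111|110|100],\quad f_3=[111|110|001],\quad f_4=[110|011|101],\\
&g_1=[111|111|100],\quad g_2=[111|110|101],\quad h=[111|111|110].
\end{aligned}$$

Rule (L), applied to a zero row or column of the matrix on the right side, gives
$$\begin{aligned}
3ka&=(9k-4)J_k, & k(b_1+2b_2)&=(9k-3)a,\\
k(c_1+2c_3)&=(9k-2)b_1, & k(2c_2+c_3)&=(9k-2)b_1,\\
k(2c_3+c_4)&=(9k-2)b_2, & 3kd_1&=(9k-1)c_1,\\
k(d_1+d_2+d_3)&=(9k-1)c_2, & k(2d_3+d_4)&=(9k-1)c_3,\\
e_2+2e_3&=9d_1, & e_3+2e_4&=9d_2,\\
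2e_1+e_5&=9d_5, & k(2f_2+f_3)&=(9k+1)e_1,\\
3kg_1&=(9k+2)f_1 .
\end{aligned}$$

Rule (P) gives
$$\begin{gathered}
c_4=3b_2,\quad d_3=c_2+2c_3,\quad e_4=2d_2+d_4,\quad e_5=d_5+2d_3,\\
f_2=2e_1+e_2,\quad f_3=e_1+e_3+e_4,\quad f_4=3e_4,\\
g_1=f_1+2f_2,\quad g_2=2f_2+f_4,\quad h=2g_1+g_2,\quad J_{k+1}=3h .
\end{gathered}$$

These equations determine everything from $c_2$ and $c_3$. We find successively
$$c_1=2c_2-c_3,\quad b_1=\frac{k(2c_2+c_3)}{9k-2},\quad b_2=\frac{kc_3}{3k-1},\quad d_2=\frac{(6k-1)c_2+(3k-1)c_3}{3k},$$
$$d_4=2d_2-d_1,\quad e_4=4d_2-d_1,\quad e_3=2d_1+d_2,\quad e_2=5d_1-2d_2,$$
$$e_1=\frac{k(11d_1+d_2)}{4k+1},\quad d_5=\frac{(54k-5)c_2-(18k-4)c_3}{3(4k+1)},\quad f_1=\frac{3k\,f_2}{3k+1}.$$

It follows that
$$kf_4=(6k-2)c_2+(21k-5)c_3=\frac{(3k-1)(9k-2)}{k}(b_1+2b_2),\qquad(3k+1)h=27(9k+1)d_1 .$$
Therefore
$$f_4=\frac{(3k-1)^2(9k-2)(9k-4)}{k^4}\,J_k,\qquad J_{k+1}=\frac{27(81k^2-1)}{k(3k+1)}\,c_1. \tag{8}$$

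We also record, for use in §A.3,
$$kc_1=\frac{3(3k-1)(9k-2)}{k}\,a-6(4k-1)\,b_2. \tag{9}$$

## A.2 Proof of (5)

Put $p_1=[200|010]$, $p_2=[200|011]$, $p_3=[200|110]$ and $p_4=[200|020]$. Rule (L) gives
$$\begin{aligned}
\kappa p_1+k(c_2+c_3)&=(9k-2)b_2, & \kappa p_2+2kd_2&=(9k-1)c_3,\\
\kappa p_3+k(d_2+d_5)&=(9k-1)c_2, & \kappa p_4+k(p_2+p_3)&=(9k-1)p_1 .
\end{aligned}$$

Repeated use of (P) gives
$$[200|020|002]=6c_4+12p_1+3p_4,\qquad[110|110|002]=e_5+2d_3+4p_2 .$$

By (2), $6V_m=[200|020|002]-3\,[110|110|002]+2f_4$. Substituting the values from §A.1,
$$6k\kappa^2(4k+1)\,V_m=\frac{243k^3-81k^2+12k+10}{3k-1}\,c_3-(81k^2+27k+4)\,c_2 .$$

Now use $2c_2=c_1+c_3$ and $6(4k-1)c_3=kf_4-(3k-1)c_1$. This gives
$$24\,\kappa^2(16k^2-1)\,V_m=\frac{p(k)}{3k-1}\,f_4-9(81k^2-1)\,c_1 .$$
By (8), this is formula (5). $\square$

## A.3 Proof of (6)

A prime will denote the same quantity with $k$ replaced by $k+1$. In view of (8), it suffices to prove
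$$c_1'=\frac{3(3k+1)^2(9k+2)(9k+4)}{\kappa^3(3k+2)}\,f_4. \tag{10}$$

Put
$$\begin{aligned}
&q_1=[211|010|010],\quad q_2=[111|120],\quad v_1=[211|110|110],\quad v_2=[210|110|111],\\
&r_1=[211|110|100],\quad r_2=[121|110|100],\quad r_3=[112|110|100],\quad r_4=[111|120|100],\\
&r_5=[210|110|011]+[120|110|011],\\
&u_1=[211|020|010],\quad u_2=[210|120|010],\quad u_3=[211|120|010],\\
&u_4=[210|120|110],\quad u_5=[211|120|110].
\end{aligned}$$

Rule (L) gives
$$\begin{aligned}
\kappa q_1+2kf_2&=(9k+1)e_2, & 2\kappa q_2+kf_1&=(9k+1)e_1,\\
\kappa r_3+k(g_1+g_2)&=(9k+2)f_2, & \kappa(r_2+r_4)+kg_1&=(9k+2)f_2,\\
\kappa(r_1+r_2+r_3)&=(9k+2)f_2, & \kappa r_5+kg_2&=(9k+2)f_3,\\
2\kappa v_2+kh&=(9k+3)g_1, & \kappa(v_1+2v_2)&=(9k+3)g_1,\\
\kappa u_1+k(r_2+r_3)&=(9k+2)q_1 .
\end{aligned}$$
In particular $\kappa v_1=kh$. Rule (P) gives
$$r_4=2q_2+f_2,\qquad u_3=u_1+2u_2,\qquad u_5=u_3+u_4+v_1,$$
$$[210|121|010]=r_1+2u_2,\quad[210|120|011]=r_5+u_2,\quad[210|120|111]=2v_2+u_4 .$$

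Apply (L) to the third column of $u_2$ and of $u_4$, and use the last two displays. We obtain
$$(4k+3)u_2=k(u_1+r_1+r_5),\qquad(4k+2)u_4=k(u_5+v_2).$$
Eliminating $u_3$ and $u_4$,
$$(3k+2)u_5=(4k+2)(u_1+2u_2+v_1)+kv_2 .$$

Next we pass from $k$ to $k+1$. Three applications of (P) give
$$\begin{aligned}
b_2'=[211|121|111]&=2a'+[211|121|110]\\
&=2a'+2u_5+[111|121|110]\\
&=2a'+2u_5+2v_1+h .
\end{aligned}$$
Also $\kappa a'=(9k+5)h$. Inserting these into (9), with $k+1$ in place of $k$, yields
$$\kappa^3c_1'=3(75k^3+104k^2+41k+4)\,h-12\,\kappa^2(4k+3)\,u_5. \tag{11}$$

The equations above express $h$, $u_5$ and $f_4$ as linear forms in $(d_1,d_2)$. So it suffices to check (10) at two independent values of this pair. Put $\alpha=3k+1$ and $\beta=9k+2$. Table 2 records the successive substitutions.

**Table 2.** The two substitutions.

| | $(d_1,d_2)=(0,\,4k+1)$ | $(d_1,d_2)=\frac{\alpha(4k+1)}{9(9k+1)}\,(4,1)$ |
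|---|---|---|
| $e_1$ | $k$ | $5k\alpha/(9k+1)$ |
| $e_2$ | $-2(4k+1)$ | $2\alpha(4k+1)/(9k+1)$ |
| $f_1,\ f_2$ | $-6k,\ -2\alpha$ | $6k,\ 2\alpha$ |
| $f_3,\ f_4$ | $21k+5,\ 12(4k+1)$ | $\alpha,\ 0$ |
| $g_1,\ g_2,\ h$ | $-2\beta,\ 4\beta,\ 0$ | $2\beta,\ 4\alpha,\ 12(4k+1)$ |
| $\kappa q_1$ | $-2(5k+1)(6k+1)$ | $2\alpha(2k+1)$ |
| $2\kappa q_2$ | $k(15k+1)$ | $k(9k+5)$ |
| $\kappa(r_2+r_3)$ | $-\beta(13k+3)$ | $45k^2+35k+6$ |
| $\kappa r_1$ | $\beta(7k+1)$ | $9k^2-5k-2$ |
| $\kappa r_5$ | $\beta(17k+5)$ | $\alpha(5k+2)$ |
| $\kappa v_2$ | $-3\alpha\beta$ | $3(19k^2+13k+2)$ |
| $\kappa^2u_1$ | $-\beta(47k^2+19k+2)$ | $63k^3+79k^2+32k+4$ |
| $\kappa^2(4k+3)u_2$ | $-k\beta(23k^2-11k-4)$ | $k(87k^3+109k^2+38k+4)$ |
| $\kappa^2(4k+3)u_5$ | $-3\alpha^2\beta(4k+1)(9k+4)/(3k+2)$ | $3(4k+1)(75k^3+104k^2+41k+4)$ |

For the first substitution, (11) gives
$$\kappa^3c_1'=\frac{36\,\alpha^2\beta(4k+1)(9k+4)}{3k+2},$$
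which agrees with (10). For the second, it gives $c_1'=0$, and $f_4=0$ as well. This proves (10), and hence (6). $\square$

# Appendix B. Evaluation of the Coefficients

In this appendix $s_\lambda$ denotes a Schur polynomial in $y_1,y_2,y_3$. Write
$$F=\prod_{i\le j}(1-y_i-y_j)^{-m}=\sum_\lambda F_\lambda s_\lambda,\qquad Q=\prod_{i\ne j}(1-2y_i-y_j).$$
Expanding the second product,
$$\begin{aligned}
Q={}&1-6s_1+(13s_2+19s_{11})-(12s_3+48s_{21}+36s_{111})\\
&+(4s_4+42s_{31}+47s_{22}+81s_{211})-(12s_{41}+42s_{32}+54s_{311}+72s_{221})\\
&+(8s_{42}+12s_{411}+12s_{33}+30s_{321}+33s_{222}).
\end{aligned}$$

We have $C_m=\int_{\mathbb G}(1-s_1)QF$, and $\deg\partial_2=\int_{\mathbb G}QF$ when $m=9$. By duality of Schubert classes,
$$\int_{\mathbb G}s_\mu F=F_{(n-\mu_3,\ n-\mu_2,\ n-\mu_1)},\qquad n=m-3,$$
with value zero if $\mu_1>n$. So we only need the numbers $F_\lambda$.

Logarithmic differentiation gives
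$$\sum_i(y_i-3y_i^2+2y_i^3)\,\partial_iF=m\,(4s_1-6s_2+8s_{11})\,F. \tag{12}$$

The *content* $c$ of a box is its column index minus its row index. For a domino, $c$ denotes the content of its upper left box. The bialternant formula for $s_\lambda$ and Pieri's rule show the following.

* The operator $\sum y_i^2\partial_i$ adds a box to $\lambda$, with coefficient $c$.
* The operator $\sum y_i^3\partial_i$ adds two boxes. The coefficient is $c$ for a horizontal domino, $-c$ for a vertical domino, and $-1$ for two nonadjacent boxes.

Comparing coefficients in (12), we get $F_\emptyset=1$ and
$$|\mu|\,F_\mu=\sum_{\text{box}}(4m+3c)F_\lambda-\sum_{\text{horizontal}}(6m+2c)F_\lambda+\sum_{\text{vertical}}(8m+2c)F_\lambda+(2m+2)\sum_{\text{nonadjacent}}F_\lambda .$$
Each sum runs over the partitions $\lambda\subset\mu$ for which $\mu/\lambda$ has the indicated shape.

**Example 3.** For $m=5$ the recursion gives
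$$F_1=20,\quad F_2=215,\quad F_{11}=190,\quad F_{21}=2755,\quad F_{111}=1140,$$
$$F_{22}=14265,\quad F_{211}=18810,\quad F_{221}=131370,\quad F_{222}=435800 .$$
Hence
$$\begin{aligned}
C_5={}&F_{222}-7F_{221}+19F_{22}+25F_{211}-80F_{21}-55F_{111}\\
&+95F_2+165F_{11}-200F_1+105=22275. \qquad\square
\end{aligned}$$

**Example 4.** For $m=9$ the recursion runs over the $84$ partitions contained in $(6,6,6)$. The homogeneous parts of $(1-s_1)Q$, of degrees $0,\dots,7$, contribute
$$\begin{aligned}
C_9={}&849898222609213800-2448625942129779720\\
&+2939774064086690820-1900533614262144840\\
&+712157253343887780-154103333020468920\\
&+17757688020575400-836897313282480\\
={}&15487441334691840. \qquad\square
\end{aligned}$$
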